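\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Determination of the nonlinearity by linearization]{A short proof that the scattering map determines a Schr\"odinger nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Killip, Murphy, and Visan that a gauge-invariant, intercritical Schr\"odinger nonlinearity $F(t,x,u)$ is determined by its small-data scattering map. Differentiating the Born approximation at a free wave turns the unknown into a linear potential that is orthogonal to all space-time translates of the density of one Gaussian wave packet. A Gaussian integral then shows that this potential vanishes. No Hardy space theory is needed.
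\end{abstract}

\maketitle

\section{Introduction}

This note concerns inverse scattering for the equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(t,x,u)
\end{equation}
on $\R\times\R^d$, in any dimension $d\geq1$. When $F$ vanishes to sufficiently high order at $u=0$, small solutions approach free waves $e^{it\Delta}u_\pm$ as $t\to\pm\infty$. Killip, Murphy, and Visan \cite{KMV2} proved that the \emph{scattering map} $S_F:u_-\mapsto u_+$ determines $F$ within the following class. Our aim is to give a simpler proof.

\begin{definition}\label{D}
Let $p_0=\frac4d$. If $d\geq3$, let $p_1=\frac4{d-2}$; if $d\leq 2$, let $p_1$ be any number in $(p_0,\infty)$. A continuous function $F:\R\times\R^d\times\C\to\C$ is \emph{admissible}, with exponent $p_1$ and constant $\kappa$, if $F(t,x,z)=\rho(t,x,|z|^2)z$, where $\rho(t,x,\lambda)$ is continuous in $\lambda\geq 0$, vanishes at $\lambda=0$, and obeys
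\begin{equation}\label{adm}
|\partial_x^\alpha\partial_\lambda\rho(t,x,\lambda)|\leq\kappa\bigl(\lambda^{\frac{p_0}2-1}+\lambda^{\frac{p_1}2-1}\bigr)\qtq{for}\lambda>0\qtq{and}|\alpha|\leq1.
\end{equation}
\end{definition}

In \cite{KMV2}, $\rho$ is also assumed to be real. We will not use this.

To define the scattering map precisely, set
\[
X=L^{q_0}(\R\times\R^d)\cap L^{q_1}(\R\times\R^d),\qtq{where}q_j=\tfrac{(d+2)p_j}{2},
\]
and write $F(u)$ for the function $(t,x)\mapsto F(t,x,u(t,x))$. We say that $S_F$ is defined at $u_-\in L^2$ if the integral form of \eqref{nls},
\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}u_--i\int_{-\infty}^te^{i(t-s)\Delta}F(u)(s)\,ds,
\end{equation}
has a solution $u\in X$. There is at most one such solution, and there is one for every small $u_-\in H^1$; see Proposition~\ref{P:scatter}. We then set
\begin{equation}\label{S}
S_F(u_-)=\lim_{t\to\infty}e^{-it\Delta}u(t)=u_--i\int_\R e^{-it\Delta}F(u)(t)\,dt.
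\end{equation}

\begin{theorem}[Uniqueness of the nonlinearity]\label{T}
Let $F_1$ and $F_2$ be admissible, possibly with different exponents, and let $0\leq s<\frac d2$ and $\eta>0$. Suppose that $S_{F_1}(u_-)=S_{F_2}(u_-)$ for every Schwartz function $u_-$ with $\|u_-\|_{H^s}<\eta$ at which both maps are defined. Then $F_1\equiv F_2$.
\end{theorem}

This contains \cite[Theorem~1.2]{KMV2}. There, the scattering map of each nonlinearity is defined on a small ball in $H^{d/2-2/p_1}$ by solving \eqref{duhamel} in a subset of $X$, and the two maps are assumed to agree on the intersection of the two balls. This gives our hypothesis, with $s$ the larger of the two Sobolev indices. We use no result of \cite{KMV2}. In particular, we construct every solution that we need, and so do not rely on $S_F$ being defined on the whole of such a ball.

The recovery of nonlinearities from scattering data goes back to Morawetz and Strauss \cite{MS} and Strauss \cite{Strauss}. For power-type nonlinearities, see for example \cite{Murphy, Weder}; for analytic ones, see \cite{CG}. General nonlinearities $F(u)$ were treated in \cite{SBUW, HKV} for the wave equation and in \cite{KMV1} for \eqref{nls} with $d=2$. To our knowledge, \cite{KMV2} contains the only previous proof in the generality of Definition~\ref{D}.

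The method of \cite{KMV1, KMV2} is to send in one concentrated Gaussian and vary its amplitude. This leads to a convolution equation in the logarithm of the amplitude, whose two factors can grow exponentially in opposite directions. To solve it, the authors express the Laplace transform of a distribution function through the Gamma function, prove that it is an outer function, and apply the Beurling--Lax Theorem.

We keep their use of concentrated Gaussian data. However, we add a second, weak packet and vary its \emph{position}. The proof has three steps. Fix $(t_0,x_0)$ and write
\begin{equation}\label{f}
f(z):=F_1(t_0,x_0,z)-F_2(t_0,x_0,z)=\rho(|z|^2)z.
\end{equation}
First, the Born approximation for data concentrating at $(t_0,x_0)$ gives
\[
\iint f(v)\,\bar w\,dx\,dt=0\qtq{for all free waves}v,w.
\]
Second, differentiating with respect to $v$ in the directions $w$ and $iw$ gives
\[
\iint V(|v|^2)\,|w|^2\,dx\,dt=0,\qtq{where}V(\lambda):=\tfrac{d}{d\lambda}[\lambda\rho(\lambda)].
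\]
Third, we let $w$ run through the space-time translates of one Gaussian wave. The result is a convolution equation in $(t,x)$, whose factors lie in dual Lebesgue spaces. The Fourier transform of $|w|^2$ has no zeros, so we can divide by it and conclude that $V=0$.

These devices all have precedents. Linearization about a nonzero solution is the method of Isakov \cite{Isakov}; for its use in scattering, see \cite{SBUW, Sun}. The closest antecedent of our second step is the work of Campos, Killip, Murphy, and Visan \cite{CKMV} on Hartree nonlinearities. They test the response to a wave $v+zw$ against $w$ and extract the coefficient of $z$ from a cubic polynomial, before passing to an X-ray transform by means of Galilei boosts. Recovering a coefficient from products of free solutions is an idea of Calder\'on \cite{Calderon}; see \cite{CR} for the related inverse problem with time-dependent linear potentials. The final division is the easy part of Wiener's Tauberian argument \cite{Wiener}, and Wiener's theorem was applied in the amplitude variable to a special case in \cite{KMV1}. Our contribution is the observation that these devices together prove Theorem~\ref{T} with no deconvolution in the amplitude. The price is that we use incoming waves made of two Gaussians, where \cite{KMV2} needs only one.

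Section~\ref{S:prelim} records the basic estimates, and Section~\ref{S:scatter} treats the direct problem. The first two steps are carried out in Section~\ref{S:reduction}. Section~\ref{S:vanishing} contains the third step and the proof of Theorem~\ref{T}.

\section{Preliminaries}\label{S:prelim}

Constants implicit in $\lesssim$ depend only on $d$, $p_1$, and any subscripts shown. Double integrals and space-time norms are taken over $\R\times\R^d$, gradients are in $x$, and $\langle a,b\rangle=\int a\bar b\,dx$. A \emph{free wave} is a function $e^{it\Delta}\psi$ with $\psi$ Schwartz. Free waves form a complex vector space that is invariant under space-time translations.

We work in the spaces
\[
Y=L^{q_0}_{t,x}=L_{t,x}^{\frac{2(d+2)}d},\qquad Y'=L_{t,x}^{\frac{2(d+2)}{d+4}},\qquad Z=L_{t,x}^{\frac{d+2}2},\qquad Z'=L_{t,x}^{\frac{d+2}d}.
\]
By H\"older's inequality, $\|ab\|_{Y'}\leq\|a\|_Z\|b\|_Y$ and $\|ab\|_{Z'}\leq\|a\|_Y\|b\|_Y$.

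\subsection{Linear estimates}

\begin{lemma}[Strichartz estimates, \cite{GV, KT, Strichartz}]\label{L:Str}
Let $q\in(2,\infty]$ and $r\in[2,\infty)$ satisfy $\frac2q+\frac dr=\frac d2$. If $u_-\in L^2$, $h\in Y'$, and
\[
u(t)=e^{it\Delta}u_--i\int_{-\infty}^te^{i(t-s)\Delta}h(s)\,ds,
\]
then $\|u\|_{L_t^qL_x^r}\lesssim_q\|u_-\|_{L^2}+\|h\|_{Y'}$.
\end{lemma}

The case $q=\infty$ shows that $\int_\R e^{-it\Delta}h(t)\,dt$ converges in $L^2$. The case $q=r=q_0$ reads
\begin{equation}\label{lin0}
\|u\|_Y\lesssim\|u_-\|_{L^2}+\|h\|_{Y'}.
\end{equation}
When $q=q_1$, we have $0<\frac dr-\frac d{q_1}=\frac d2-\frac2{p_1}\leq1$, so that $W^{1,r}(\R^d)$ embeds in $L^{q_1}(\R^d)$. Applying Lemma~\ref{L:Str} to $u$ and $\nabla u$ therefore gives
\begin{equation}\label{lin1}
\|u\|_X+\|\nabla u\|_Y\leq C_0\bigl(\|u_-\|_{H^1}+\|h\|_{Y'}+\|\nabla h\|_{Y'}\bigr)
\end{equation}
with $C_0=C_0(d,p_1)$. In particular, free waves belong to $X$.

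\subsection{Nonlinear estimates}

Let $m(z)=|z|^{p_0}+|z|^{p_1}$. The exponents $q_j$ are chosen so that
\begin{equation}\label{m}
\|m(u)\|_Z\leq m(\|u\|_X).
\end{equation}
Let $F$ be admissible. Integrating \eqref{adm} from $\lambda=0$ shows that $|\rho|$, $\lambda|\partial_\lambda\rho|$, and the Lipschitz constant of $\rho$ in $x$ are all $\lesssim\kappa\,m(\sqrt\lambda)$. Hence
\begin{equation}\label{lip}
|F(t,x,z)-F(t,\tilde x,\tilde z)|\lesssim\kappa\,[m(z)+m(\tilde z)]\bigl(|z-\tilde z|+|z||x-\tilde x|\bigr).
\end{equation}
By H\"older's inequality,
\begin{align}
\|F(u)-F(\tilde u)\|_{Y'}&\lesssim\kappa\,\|m(u)+m(\tilde u)\|_Z\,\|u-\tilde u\|_Y,\label{non0}\\
\|F(u)\|_{Y'}+\|\nabla [F(u)]\|_{Y'}&\lesssim\kappa\,\|m(u)\|_Z\bigl(\|u\|_Y+\|\nabla u\|_Y\bigr).\label{non1}
\end{align}
For the gradient in \eqref{non1}, apply \eqref{lip} to difference quotients in $x$. Taking $\tilde u=0$ in \eqref{non0} shows that $F(u)\in Y'$ for all $u\in X$, so \eqref{duhamel} and \eqref{S} make sense.

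\section{Scattering for small data or weak coupling}\label{S:scatter}

The next result is the standard contraction argument, in the form due to Kato \cite{Kato}. We track the dependence on $\kappa$, because concentrating the data will amount to making $\kappa$ small. This lets us work with one full derivative in every dimension, so that no fractional chain rule is needed.

\begin{proposition}[Existence and Born approximation]\label{P:scatter}
Let $F$ be admissible with constant $\kappa$. For each $u_-\in L^2$, equation \eqref{duhamel} has at most one solution in $X$. If $u_-\in H^1$ and $\theta:=\kappa\,m(\|u_-\|_{H^1})$ is sufficiently small, depending only on $d$ and $p_1$, then a solution exists, and for all $\phi\in L^2$,
\begin{equation}\label{born}
\biggl|i\langle S_F(u_-)-u_-,\phi\rangle-\iint F(e^{it\Delta}u_-)\,\overline{e^{it\Delta}\phi}\,dx\,dt\biggr|\lesssim\theta^2\|u_-\|_{H^1}\|\phi\|_{L^2}.
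\end{equation}
\end{proposition}

\begin{proof}
Suppose $u,\tilde u\in X$ are solutions. Split $\R$ into finitely many intervals, on each of which $\kappa[m(u)+m(\tilde u)]$ has small $Z$ norm. If $u=\tilde u$ to the left of one of these intervals, then \eqref{lin0} and \eqref{non0} give $\|u-\tilde u\|_Y\leq\frac12\|u-\tilde u\|_Y$ on that interval. By induction, $u=\tilde u$.

For existence, let $R=\|u_-\|_{H^1}$ and let $\Phi(u)$ denote the right-hand side of \eqref{duhamel}. The set
\[
\mathcal B=\{u:\|u\|_X+\|\nabla u\|_Y\leq2C_0R\}
\]
is closed in $Y$, by weak lower semicontinuity of the norms. On $\mathcal B$ we have $\kappa\|m(u)\|_Z\lesssim\theta$, by \eqref{m}. Thus \eqref{lin0}, \eqref{lin1}, \eqref{non0}, and \eqref{non1} yield
\[
\|\Phi(u)\|_X+\|\nabla\Phi(u)\|_Y\leq(C_0+C\theta)R\qtq{and}\|\Phi(u)-\Phi(\tilde u)\|_Y\leq C\theta\|u-\tilde u\|_Y
\]
for $u,\tilde u\in\mathcal B$. For small $\theta$, the map $\Phi$ therefore has a fixed point $u\in\mathcal B$.

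The function $v=e^{it\Delta}u_-$ also lies in $\mathcal B$. By \eqref{non0} and \eqref{lin0},
\[
\|F(u)-F(v)\|_{Y'}\lesssim\theta\|u-v\|_Y\lesssim\theta\|F(u)\|_{Y'}\lesssim\theta^2R.
\]
This proves \eqref{born}, since $i\langle S_F(u_-)-u_-,\phi\rangle=\iint F(u)\,\overline{e^{it\Delta}\phi}\,dx\,dt$ by \eqref{S}, and $\|e^{it\Delta}\phi\|_Y\lesssim\|\phi\|_{L^2}$.
\end{proof}

\section{Reduction to a linear problem}\label{S:reduction}

In this section, $F_1$ and $F_2$ satisfy the hypotheses of Theorem~\ref{T}. We fix $(t_0,x_0)$ and define $f$ and $\rho$ by \eqref{f}. Note that $f$ is admissible with the larger of the two exponents $p_1$, and we use that exponent in $m$ from now on.

Our first step is a version of the localization in \cite[Section~4]{KMV2}, with an independent test function.

\begin{proposition}[Freezing the coefficients]\label{P:freeze}
For all free waves $v$ and $w$,
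\begin{equation}\label{frozen}
\iint f(v)\,\bar w\,dx\,dt=0.
\end{equation}
\end{proposition}

\begin{proof}
Write $v=e^{it\Delta}\psi$ and $w=e^{it\Delta}\phi$. For $0<\sigma\leq1$, set
\[
F_j^\sigma(t,x,z)=\sigma^2F_j(t_0+\sigma^2t,x_0+\sigma x,z)\qtq{and}T_\sigma\psi=e^{-it_0\Delta}\bigl[\psi\bigl(\tfrac{\cdot-x_0}\sigma\bigr)\bigr].
\]
Each $F_j^\sigma$ is admissible with constant $O(\sigma^2)$. For small $\sigma$, Proposition~\ref{P:scatter} thus provides a solution $U_j$ of \eqref{duhamel} with nonlinearity $F_j^\sigma$ and incoming state $\psi$. By a change of variables, $U_j(\frac{t-t_0}{\sigma^2},\frac{x-x_0}\sigma)$ solves \eqref{duhamel} with nonlinearity $F_j$ and incoming state $T_\sigma\psi$, and
\[
S_{F_j}(T_\sigma\psi)=T_\sigma S_{F_j^\sigma}(\psi).
\]
Now $T_\sigma\psi$ is Schwartz and $\|T_\sigma\psi\|_{H^s}\lesssim_{\psi,s}\sigma^{\frac d2-s}\to0$ as $\sigma\to0$. As $T_\sigma$ is injective, our hypothesis gives $S_{F_1^\sigma}(\psi)=S_{F_2^\sigma}(\psi)$ for small $\sigma$. Subtracting the two instances of \eqref{born}, in which $\theta=O(\sigma^2)$, and dividing by $\sigma^2$, we find
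\[
\iint[F_1-F_2]\bigl(t_0+\sigma^2t,\,x_0+\sigma x,\,v(t,x)\bigr)\,\overline{w(t,x)}\,dx\,dt=O(\sigma^2).
\]
The integrand is bounded by a fixed multiple of $m(v)|v||w|\in L^1$, and it converges pointwise to $f(v)\bar w$ because $F_1$ and $F_2$ are continuous. Dominated convergence gives \eqref{frozen}.
\end{proof}

\begin{corollary}[Linearization]\label{C:linear}
Let $V(\lambda)=\rho(\lambda)+\lambda\rho'(\lambda)$ and let $v$ be a free wave without zeros. Then $V(|v|^2)\in Z$, and
\begin{equation}\label{orth}
\iint V(|v|^2)\,|w|^2\,dx\,dt=0\qtq{for every free wave}w.
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from \eqref{m}, since $|V(|v|^2)|\lesssim_f m(v)$. For $0<\eps<1$, applying \eqref{frozen} to both $v+\eps w$ and $v$ gives
\[
\iint\frac{f(v+\eps w)-f(v)}\eps\,\bar w\,dx\,dt=0.
\]
By \eqref{lip}, the integrand is bounded by a fixed multiple of $[m(v)+m(w)]|w|^2\in L^1$. We may therefore send $\eps\to0$ and use the chain rule to obtain
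\[
\iint\Bigl[V(|v|^2)\,|w|^2+\rho'(|v|^2)\,v^2\bar w^2\Bigr]dx\,dt=0.
\]
Replacing $w$ by $iw$ preserves the first term and changes the sign of the second. Adding the two identities proves \eqref{orth}.
\end{proof}

\section{Vanishing of the potential}\label{S:vanishing}

It remains to see that the densities $|w|^2$ detect every potential in $Z$. For this we need only the translates of the Gaussian free wave
\[
g(t,x)=e^{it\Delta}e^{-|x|^2/4}=(1+it)^{-\frac d2}\exp\bigl\{-\tfrac{|x|^2}{4(1+it)}\bigr\},
\]
whose density is
\[
K(t,x):=|g(t,x)|^2=(1+t^2)^{-\frac d2}\exp\bigl\{-\tfrac{|x|^2}{2(1+t^2)}\bigr\}.
\]
Note that $K\in Z'$, because $g\in Y$.

\begin{proposition}[Completeness of translates]\label{P:complete}
If $W\in Z$ and
\begin{equation}\label{translates}
\iint W(t,x)K(t-a,x-b)\,dx\,dt=0\qtq{for all}(a,b)\in\R\times\R^d,
\end{equation}
then $W=0$ almost everywhere.
\end{proposition}

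\begin{proof}
We take the Fourier transform of $K$ first in $x$ and then, for $\xi\neq0$, in $t$. Both integrals are Gaussian:
\[
\widehat K(\tau,\xi)=(2\pi)^{\frac d2}\int_\R e^{-it\tau}e^{-\frac12(1+t^2)|\xi|^2}\,dt=\frac{(2\pi)^{\frac{d+1}2}}{|\xi|}\exp\Bigl\{-\frac{|\xi|^2}2-\frac{\tau^2}{2|\xi|^2}\Bigr\}.
\]
This function is smooth and positive on $\{\xi\neq0\}$.

Let $\widehat\Theta\in C_c^\infty(\{\xi\neq0\})$, and define a Schwartz function $\Psi$ by $\widehat\Psi=\widehat\Theta/\widehat K$. Then $\Theta=K*\Psi$, as we see by again transforming first in $x$ and then in $t$. Thus $\Theta$ is a superposition of translates of $K$. Since $\|W\|_Z\|K\|_{Z'}\|\Psi\|_{L^1}<\infty$, Fubini's Theorem and \eqref{translates} give
\begin{equation}\label{theta}
\iint W\Theta\,dx\,dt=0.
\end{equation}

Now let $\widehat\Theta\in C_c^\infty(\R\times\R^d)$ be arbitrary. Choose a Schwartz function $\chi$ on $\R^d$ with $\widehat\chi=1$ near the origin, and let $\Theta_N$ be the convolution in $x$ of $\Theta$ with $N^d\chi(Nx)$. Then \eqref{theta} applies to $\Theta-\Theta_N$. By Young's inequality,
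\[
\|\Theta_N\|_{Z'}\lesssim_\chi N^{\frac{2d}{d+2}}\|\Theta\|_{L_t^{(d+2)/d}L_x^1}\to0\qtq{as}N\to0.
\]
So \eqref{theta} holds for $\Theta$ itself. This says that the tempered distribution $\widehat W$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Fix $(t_0,x_0)$ and $A>0$. We apply Corollary~\ref{C:linear} with $v=\sqrt A\,g$ and $w(t,x)=g(t-a,x-b)$. It shows that $W=V(AK)$ satisfies the hypotheses of Proposition~\ref{P:complete}, so $V(AK)=0$ almost everywhere.

Choose $t\in[-1,1]$ such that $V(AK(t,x))=0$ for almost every $x$. As a function of $|x|$, the quantity $AK(t,x)$ is a diffeomorphism of $(0,\infty)$ onto an interval containing $(0,2^{-d/2}A)$. Since $A$ is arbitrary, $V=0$ almost everywhere on $(0,\infty)$. The function $\lambda\rho(\lambda)$ is Lipschitz on bounded intervals and has derivative $V$, so
\[
\lambda\rho(\lambda)=\int_0^\lambda V(\mu)\,d\mu=0\qtq{for all}\lambda>0.
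\]
By \eqref{f}, this means that $F_1(t_0,x_0,\cdot)=F_2(t_0,x_0,\cdot)$. This holds at every point $(t_0,x_0)$, which proves the theorem.
\end{proof}

\end{document}
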